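\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\Gout}{G_{\mathrm{out}}}
\newcommand{\GVD}{\textsc{Genus Vertex Deletion}}

\title{Deleting vertices to bounded genus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kociumaka and Pilipczuk proved that one can decide in time $2^{C_g k^2\log k}n^{\Oh(1)}$ whether deleting at most $k$ vertices from an $n$-vertex graph can bring its Euler genus down to at most $g$. We give a short proof of their theorem, which also lowers the exponent to $C_g k^{3/2}\log k$. On graphs of bounded treewidth, we record a partial embedding only as a surface with marked boundary points, up to homeomorphism. To reduce the treewidth, we use two edge counts and one linear dependence among cycles.
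\end{abstract}

\section{Introduction}

Many algorithms for graphs on surfaces still work in the presence of a few exceptional vertices, provided that these vertices are known. The problem of finding them is called \GVD. Its input is an $n$-vertex graph $G$ and integers $g,k\ge0$. A \emph{solution} is a set $S$ of at most $k$ vertices such that $G-S$ has Euler genus at most $g$. Deciding whether a solution exists is NP-hard already for $g=0$~\cite{LY}.

For $g=0$, Marx and Schlotter~\cite{MS} gave a fixed-parameter algorithm in two parts. While the treewidth is large, it removes an irrelevant vertex from a planar, grid-like part of the graph. Once the treewidth is small, it solves the problem on a tree decomposition. Kawarabayashi~\cite{Kaw} made the dependence on $n$ linear, and Jansen, Lokshtanov, and Saurabh~\cite{JLS} reached the running time $2^{\Oh(k\log k)}n$.

Kociumaka and Pilipczuk~\cite{KP} carried this plan over to all surfaces and obtained the running time $2^{C_gk^2\log k}n^{\Oh(1)}$. Later work handles every minor-closed target class in time $2^{\mathrm{poly}(k)}n^{\Oh(1)}$~\cite{BST,SST,MSST}, and more general modifications for surfaces in time $2^{C_gk^9}n^2$~\cite{MST}. These results rest on the theory of flat walls and do not recover the bound of~\cite{KP}, which~\cite{MST} lists as the best one known.

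We give a short proof of the theorem of~\cite{KP}, with a smaller exponent.

\begin{theorem}\label{thm:main}
For every $g$ there is a constant $C_g$ such that \GVD{} can be solved in time $2^{C_gk^{3/2}\log k}n^{\Oh(1)}$.
\end{theorem}

Here and below the exponent of $n$ is an absolute constant, and in running times $k$ stands for $\max(k,2)$. We keep the two-part plan and replace the proof of each part. The first part reproves Theorem~1.2 of~\cite{KP}.

\begin{theorem}\label{thm:tw}
Given $G$, $g$, and a tree decomposition of $G$ with $\Oh(n)$ nodes and bags of size at most $t$, where $t\ge2$, a smallest set $S$ such that $G-S$ has Euler genus at most $g$ can be found in time $2^{\Oh((t+g)\log(t+g))}n$.
\end{theorem}

In~\cite{KP}, a partial solution is an embedded graph with a cyclic order of edges at every vertex. Maintaining it takes a calculus of deleting, drawing, and merging, and its size is bounded by discharging. We choose the cyclic order at a vertex only when the vertex is forgotten, and we keep only the surface covered by the processed edges. A join is then a disjoint union, and the size bound is one computation of an Euler characteristic. Discarding pieces that see at most two boundary vertices is an idea from~\cite{JLS,KP}. Our encoding of surfaces resembles the one that Colin de Verdi\`ere and Magnard~\cite{CM} use for $2$-complexes; their dynamic program also works with regions of the host space.

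The second part is the following.

\begin{theorem}\label{thm:irr}
For every $g$ there is a constant $C_g$ with the following property. Given $G$, $k$, and a set $M$ of at most $k+1$ vertices such that $G-M$ has Euler genus at most $g$, one can obtain in time $C_gn^{\Oh(1)}$ one of these outcomes:
\begin{enumerate}
\item a tree decomposition of $G$ of width at most $C_g(k+1)^{3/2}$;
\item the correct conclusion that every solution intersects $M$;
\item a vertex $v\notin M$ such that every solution for $G-v$ is a solution for $G$.
\end{enumerate}
\end{theorem}

The corresponding proof in~\cite{KP} packs balls around the neighbors of each vertex of $M$, builds a gadget of large genus, and analyzes how rings of a wall can be embedded. We treat all of $M$ at once by counting the edges of a bipartite minor; this is also what improves the exponent. The analysis of rings is replaced by the fact that any $g+1$ cycles are dependent in homology. Finding a flat part of a grid in a graph of bounded genus goes back to Thomassen~\cite{Tho}, and cutting along a cycle to redraw its inside is done in~\cite{KP}. Branching on a set that meets every solution appears in~\cite{SST}, and the large genus of $K_{3,p}$ is used for a related purpose in~\cite{MST}.

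\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that a set $M$ as in Theorem~\ref{thm:irr} is given. We find a solution, or conclude that there is none, by applying that theorem. In the first outcome we finish with Theorem~\ref{thm:tw}. In the second we report failure if $k=0$; otherwise we recurse on $(G-w,k-1,M\setminus\{w\})$ for each $w\in M$, and add $w$ to a solution found there. In the third we recurse on $(G-v,k,M)$. The recursion has depth at most $n$ and at most $(k+1)!$ leaves, so it runs within the claimed time.

To supply $M$, use iterative compression~\cite[Chapter~4]{book}. Add the vertices of $G$ one at a time. A solution for the previous induced subgraph, together with the new vertex, serves as $M$ for the next one. If one of these subgraphs has no solution, then neither does $G$.
\end{proof}

Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:patch} introduces the states of the dynamic program. Sections~\ref{sec:tw} and~\ref{sec:irr} prove Theorems~\ref{thm:tw} and~\ref{thm:irr}, respectively.

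\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces}

Graphs are simple, and all spaces and maps are piecewise linear. A \emph{surface} is a compact $2$-manifold, possibly disconnected or empty. It is \emph{closed} if it has no boundary. To \emph{cap} a boundary circle is to glue a disc to it. The \emph{Euler genus} of a surface is the sum of $2-\chi$ over its components, after all boundary circles have been capped.

The Euler genus $\eg(G)$ of a graph is the least Euler genus of a closed surface in which $G$ embeds. Allowing disconnected surfaces changes nothing, because Euler genus adds under connected sums. Taking a minor does not increase $\eg$. We use four standard facts; see~\cite{MT} for background.

\begin{enumerate}[(F1)]
\item Cutting a closed surface along a two-sided circle and capping both holes does not increase its Euler genus. Indeed, $\chi$ grows by two and the number of components by at most one.
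\item For a closed surface $\Sigma$, the dimension of $H_1(\Sigma;\mathbb{Z}_2)$ equals its Euler genus. So if this is at most $g$, then any $g+1$ disjoint circles in $\Sigma$ include a nonempty subfamily that \emph{bounds}: the components of its complement can be colored black and white so that each circle of the subfamily has black on one side and white on the other.
\item By Euler's formula, a graph with $m$ vertices and Euler genus at most $g$ has at most $3(m+g)$ edges, and at most $2(m+g)$ edges if it is bipartite.
\item The Euler genus of a graph is the sum of the Euler genera of its blocks~\cite{SB}.
\end{enumerate}

\subsection{Tree decompositions}

We follow~\cite[Chapter~7]{book} and write $\beta(x)$ for the bag of a node $x$. In a \emph{nice} tree decomposition, the root and the leaves have empty bags. Every non-leaf node either \emph{introduces} a vertex to the bag of its only child, \emph{forgets} a vertex of that bag, or \emph{joins} two children whose bags equal its own. Any decomposition can be trimmed to $\Oh(n)$ nodes in polynomial time. If its bags have size at most $t$, it can then be made nice, with $\Oh(tn)$ nodes and no larger bags, in time $t^{\Oh(1)}n$.

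The $h\times h$ grid has treewidth $h$ for $h\ge2$, and taking a minor does not increase treewidth. We quote two more results.

\begin{theorem}[\cite{Bod}]\label{thm:outer}
If a plane graph becomes empty after $r$ rounds of deleting all vertices on the outer face, then its treewidth is at most $3r-1$.
\end{theorem}

\begin{theorem}[\cite{DFHT,DHK,GSTW}]\label{thm:grid}
For every $g$ there is a constant $c_g$ such that, given an $n$-vertex graph of Euler genus at most $g$ and an integer $h\ge1$, one can find in time $c_gn^{\Oh(1)}$ either a minor model of the $h\times h$ grid or a tree decomposition of width at most $c_gh$.
\end{theorem}

Theorem~\ref{thm:grid} is also the starting point of the treewidth reduction in~\cite{KP}. Its algorithm first computes an embedding~\cite{Moh}; an explicit treatment is in~\cite[Section~3]{GSTW}.

\section{Patches and operations on them}\label{sec:patch}

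\begin{definition}
A \emph{patch} is a surface $N$ with finitely many points of its boundary marked as \emph{pins}, each labelled by a vertex of $G$. The space $\widehat N$ is obtained by identifying pins with equal labels. We write $\gamma(N)$ for the least Euler genus of a closed surface in which $\widehat N$ embeds.
\end{definition}

We denote a point of $\widehat N$ that comes from pins by their label. In an embedding of $\widehat N$, a small disc around such a point $b$ meets $\widehat N$ in \emph{sectors}, one for each pin labelled $b$. The sectors share only $b$ and are separated by \emph{gaps}.

We write $N+K$ for the disjoint union of two patches. Clearly $\gamma(N)\le\gamma(N+K)$. For a subgraph $H$ of $G$, let $[H]$ be the patch that has, for each edge $ab$ of $H$, one disc with two pins labelled $a$ and $b$. The edges of an embedded graph can be thickened, so $\gamma([H])=\eg(H)$.

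\subsection{Closing a label}

A \emph{closure} of $N$ at a label $b$ is formed as follows. Choose a short boundary arc around each pin labelled $b$, glue these arcs to disjoint boundary arcs of one new disc, and unmark these pins. Up to homeomorphism, the result depends only on the cyclic order of the arcs and the directions of gluing. Thus $d$ pins labelled $b$ give at most $d!\,2^d$ closures.

\begin{lemma}\label{lem:close}
If $b$ does not occur in $K$, then $\gamma(N+K)$ is the minimum of $\gamma(N'+K)$ over all closures $N'$ of $N$ at $b$.
\end{lemma}
\begin{proof}
The closures of $N+K$ are the patches $N'+K$, so we may assume that $K$ is empty. For any closure $N'$, extend $N$ by thin triangles from the glued arcs to the center of the new disc. This embeds $\widehat N$ in $\widehat{N'}$. Conversely, given an embedding of $\widehat N$, add to its image a small disc around $b$ (or a disc on a new sphere, if $b$ does not occur). The result is a copy of $\widehat{N'}$ for some closure $N'$.
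\end{proof}

\subsection{Reducing a patch}

A patch is \emph{reduced} if none of the following rules applies to it.
\begin{enumerate}[(R1)]
\item If two pins are consecutive on a boundary circle and have the same label, unmark one of them.
\item Cap a boundary circle that has no pins.
\item Delete a component that is a sphere, or a disc with exactly one pin.
\item If two components are discs, each with exactly two pins and with the same pair of labels, delete one of them.
\end{enumerate}
Each rule decreases the total number of pins, boundary circles, and components, so applying the rules exhaustively gives a reduced patch.

\begin{lemma}\label{lem:rules}
If a rule turns $N$ into $N'$, then $\gamma(N+K)=\gamma(N'+K)$ for every patch $K$.
\end{lemma}
\begin{proof}
The same rule turns $N+K$ into $N'+K$, so we may assume that $K$ is empty.

For (R1), shaving off a small neighborhood of the pin being unmarked embeds $\widehat{N'}$ in $\widehat N$. Conversely, remove from $N'$ an open triangle that touches the boundary only at the remaining pin. What is left of $\widehat{N'}$ is a copy of $\widehat N$, in which the perimeter of the triangle is the arc between the two pins.

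For (R2), we have $\widehat N\subseteq\widehat{N'}$. Conversely, in an embedding of $\widehat N$ the circle is two-sided and has $\widehat N$ on one side only, so we can cut along it and apply (F1).

For (R3) and (R4), we have $\widehat{N'}\subseteq\widehat N$. Conversely, a sphere can be added to the host surface as a new component. A disc with one pin fits into a gap at its label, or onto a new sphere if the label is otherwise unused. Two discs with the same two pins fit side by side inside one of them.
\end{proof}

\subsection{Reduced patches are small}

Fix $t$ and $g$. A reduced patch is \emph{small} if it has Euler genus at most $g$ and at most $15(t+g)$ pins.

\begin{lemma}\label{lem:small}
Every reduced patch $N$ with at most $t$ distinct labels and with $\gamma(N)\le g$ is small.
\end{lemma}
\begin{proof}
Embed $\widehat N$ in a closed surface $\Sigma$ of Euler genus at most $g$. Shaving off the pins embeds $N$ itself in $\Sigma$. Applying (F1) to its boundary circles shows that $N$ has Euler genus at most $g$.

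To count the pins, discard the components of $\Sigma$ that contain no boundary point of $N$. This removes the closed components of $N$ and no pins. Let $p$ be the number of pins. By (R2), they cut the boundary of $N$ into $p$ arcs. Call the components of $\Sigma\setminus\widehat N$ \emph{faces}, and let $f$ be their number. Each arc borders exactly one face, and each face is bordered by some arc.

Suppose that a face is bordered by only one arc, and let $b$ be the label at an end of this arc. The gap next to this end lies in the face, so its other side is the other end of the same arc. Both ends therefore have label $b$, and by (R1) they are the same pin. The sector of this pin and the gap fill a neighborhood of $b$, so no other pin has label $b$. Hence there are at most $t$ such faces, and $2f\le p+t$.

Every face has Euler characteristic at most $1$, and $\chi(\widehat N)\le\chi(N)-p+t$. Thus
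\[
-g\;\le\;\chi(\Sigma)\;\le\;\chi(N)-p+t+f\;\le\;\chi(N)-\frac p2+\frac{3t}2 .
\]
Writing $p_A$ for the number of pins in a component $A$ of $N$, we get
\[
\sum_A\Bigl(\frac{p_A}2-\chi(A)\Bigr)\le g+\frac{3t}2 .
\]
If $A$ is not a disc, then $\chi(A)\le0$ and its term is at least $p_A/2$. If $A$ is a disc, then $p_A\ge2$ by (R2) and (R3); its term is zero for $p_A=2$ and at least $p_A/6$ otherwise. So at most $9t+6g$ pins lie outside the discs with two pins. By (R1) and (R4), those discs are the thickened edges of a simple graph with at most $t$ vertices embedded in $\Sigma$. By (F3), they carry at most $6(t+g)$ pins.
\end{proof}

We store a patch by listing, for each component, its orientability, its Euler genus, and the sequence of labels along each boundary circle. In an orientable component, all circles are read in the directions induced by one orientation. By the classification of surfaces, this \emph{description} determines the patch up to a label-preserving homeomorphism. Closures and reductions can be computed in polynomial time per result: triangulate, perform the operation, and read off a description.

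In a small patch, every boundary circle has a pin and every closed component has positive Euler genus. Its description therefore has $\Oh(t+g)$ symbols. So over a fixed set of at most $t$ labels there are only $2^{\Oh((t+g)\log(t+g))}$ descriptions of small patches.

\section{Bounded treewidth graphs}\label{sec:tw}

We now prove Theorem~\ref{thm:tw}. Make the decomposition nice. For a node $x$, let $W(x)$ be the set of vertices forgotten at $x$ or below it. Let $G_x$ be the graph formed by the edges with an end in $W(x)$. All its vertices lie in $W(x)\cup\beta(x)$.

For each $S\subseteq V(G)$ we define, from the leaves up, a set $\Pat(x,S)$ of small patches with labels in $\beta(x)\setminus S$. First we form \emph{candidates}, where $y$ and $z$ denote children of $x$.
\begin{itemize}
\item At a leaf, the only candidate is the empty patch.
\item If $x$ introduces a vertex, or forgets a vertex of $S$, the candidates are the members of $\Pat(y,S)$.
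\item If $x$ forgets $b\notin S$, let $E_b$ be the graph formed by the edges between $b$ and $\beta(x)\setminus S$. The candidates are the closures at $b$ of the patches $N+[E_b]$ with $N\in\Pat(y,S)$.
\item At a join node, the candidates are the patches $N_1+N_2$ with $N_1\in\Pat(y,S)$ and $N_2\in\Pat(z,S)$.
\end{itemize}
Then we reduce every candidate by a fixed procedure, and let $\Pat(x,S)$ consist of the results that are small.

\begin{lemma}\label{lem:dp}
Let $K$ be a patch with no label in $W(x)$. Then $\gamma([G_x-S]+K)\le g$ if and only if $\gamma(N+K)\le g$ for some $N\in\Pat(x,S)$.
\end{lemma}
\begin{proof}
Reducing $N$ does not change $\gamma(N+K)$, by Lemma~\ref{lem:rules}. If this value is at most $g$, the result is small, by Lemma~\ref{lem:small}. So it is enough to prove the statement with the candidates in place of $\Pat(x,S)$.

We use induction. In the first case $G_x$ is empty, and in the second $[G_x-S]=[G_y-S]$. In the third, $[G_x-S]=[G_y-S]+[E_b]$. Apply the hypothesis at $y$ with $[E_b]+K$ in place of $K$, and then Lemma~\ref{lem:close}. At a join node, $[G_x-S]=[G_y-S]+[G_z-S]$. Apply the hypothesis at $y$ with $[G_z-S]+K$, and then at $z$ with $N_1+K$.
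\end{proof}

At the root, $[G_x-S]=[G-S]$, and every member of $\Pat(x,S)$ is a closed surface of Euler genus at most $g$. Taking $K$ empty, we see that $\eg(G-S)\le g$ if and only if $\Pat(x,S)$ is nonempty at the root.

It remains to minimize $|S|$. For $X\subseteq\beta(x)$ and a description $N$ of a small patch, put
\[
T[x,X,N]=\min\bigl\{\,|S\cap W(x)| \;:\; S\cap\beta(x)=X,\ N\in\Pat(x,S)\,\bigr\},
\]
with $\min\emptyset=\infty$. The set $\Pat(x,S)$ depends only on $S\cap(W(x)\cup\beta(x))$, and at a join node $W(y)$ and $W(z)$ are disjoint. Hence the four cases above compute the table of $x$ from those of its children. We try all entries of the children that agree with $X$ on common bag vertices, and all resulting candidates. The cost is the sum of the entries used, plus one if $x$ forgets a deleted vertex.

The number of entries at a node and the number of closures of each patch are both $2^{\Oh((t+g)\log(t+g))}$, and there are $\Oh(tn)$ nodes. Tracing back from a smallest entry at the root gives an optimal $S$. This proves Theorem~\ref{thm:tw}.

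\section{Irrelevant vertex}\label{sec:irr}

Let $G$, $g$, $k$, and $M$ be as in Theorem~\ref{thm:irr}. Call a vertex set $Y$ \emph{flat} in a graph if the subgraph induced by $Y$ remains planar when we add one new vertex, adjacent to all vertices of $Y$ that have a neighbor outside $Y$. We look for a flat set of large treewidth, and then take a vertex deep inside it.

\subsection{Finding a flat tile}

Put
\[
r=2k+g+2,\qquad q=1+\bigl\lceil\sqrt{6k+10g+6}\,\bigr\rceil,\qquad h=q(3r+1)+1 .
\]
Apply Theorem~\ref{thm:grid} to $G-M$ and $h$. Since $h=\Oh((k+g+1)^{3/2})$, a tree decomposition gives the first outcome once we add $M$ to every bag.

Otherwise we have a model of the $h\times h$ grid. Enlarge its branch sets, keeping them connected, until they partition a component $H$ of $G-M$. Number the rows and columns from $0$ to $h-1$, and call those with a number divisible by $3r+1$ \emph{streets}. Removing the streets leaves $q^2$ grids of size $3r\times3r$. The union of the branch sets of one such grid is a \emph{tile}. Each tile induces a connected graph of treewidth at least $3r$.

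\begin{lemma}\label{lem:flat}
If some solution $S$ is disjoint from $M$, then some tile is flat in $G$.
\end{lemma}
\begin{proof}
We find a tile that is flat in $G-M$ and has no neighbor in $M$.

First, at most $8g$ tiles fail to be flat in $G-M$. Suppose that $p>8g$ tiles fail. Contracting each of them gives a $p$-vertex minor of $G-M$, whose average degree is below $7$ by (F3). By Tur\'an's theorem it has an independent set of size greater than $p/8$. So some $g+1$ of these tiles are pairwise nonadjacent. The rest of $H$ is connected through the streets. Contracting it to one vertex yields $g+1$ nonplanar graphs that share only this vertex. By (F4), this contradicts $\eg(G-M)\le g$.

Next we count the tiles with a neighbor in $M$. The \emph{anchors} of a tile are the two grid vertices immediately above and below its first column. They lie on different street rows, and a grid vertex is an anchor of at most two tiles. Call a tile \emph{intact} if $S$ meets neither the tile nor the branch sets of its anchors. At most $2k$ tiles are not intact.

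Delete the grid vertices whose branch sets meet $S$. This breaks the $q+1$ street rows into at most $q+1+k$ paths. Suppose that $p$ intact tiles have a neighbor in $M$. Contract each of these tiles to a vertex, and do the same with the union of the branch sets of each path. Together with $M$, this gives a bipartite minor of $G-S$. One side consists of the $p$ tiles, each adjacent to two paths and to a vertex of $M$. The other side has at most $q+2k+2$ vertices. By (F3),
\[
3p\le2(p+q+2k+2+g),\qquad\text{so}\qquad p\le2q+4k+2g+4 .
\]
In total we have excluded at most $8g+2k+p\le2q+6k+10g+4<q^2$ tiles.
\end{proof}

We test every tile for flatness in $G$ with a planarity algorithm. If none is flat, we return the second outcome. Otherwise the next lemma gives the third, which completes the proof of Theorem~\ref{thm:irr}.

\subsection{A deep vertex of a flat set is irrelevant}

\begin{lemma}\label{lem:deep}
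Given a set $Y$ that is flat in $G$ and induces a graph of treewidth at least $3r$, one can find in polynomial time a vertex $v\in Y$ such that every solution for $G-v$ is a solution for $G$.
\end{lemma}
\begin{proof}
Draw $P_1=G[Y]$ in the plane so that all vertices with a neighbor outside $Y$ lie on the outer face. Obtain $P_{i+1}$ from $P_i$ by deleting the vertices on the outer face. By Theorem~\ref{thm:outer}, $P_{r+1}$ is nonempty. Let $v$ be any of its vertices. In this proof, ``inside'' and ``outside'' refer to this plane drawing.

For $i\le r$, the vertex $v$ is not on the outer face of $P_i$. So the boundary of that face contains a cycle $Z_i$ with $v$ strictly inside. The cycles $Z_1,\dots,Z_r$ are disjoint, and each lies strictly inside the previous one. They have two properties.
\begin{enumerate}[(a)]
\item A vertex strictly inside $Z_i$ belongs to $P_{i+1}$, and all its edges in $G$ are drawn inside $Z_i$. Indeed, it is on the outer face of none of $P_1,\dots,P_i$.
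\item No path of $P_i$ drawn outside $Z_i$ joins two distinct vertices of $Z_i$. Such a path would hide an edge of $Z_i$ from the outer face.
\end{enumerate}

Let $S$ be a solution for $G-v$, and embed $G-v-S$ in a closed surface $\Sigma$ of Euler genus at most $g$. Call $i\in\{2,\dots,r\}$ \emph{clean} if $S$ misses both $Z_{i-1}$ and $Z_i$. At least $r-1-2k=g+1$ indices are clean. By (F2), there is a nonempty set $J$ of clean indices such that the family $\{Z_j:j\in J\}$ bounds in $\Sigma$. Let $i=\min J$ and $Z=Z_i$.

Split $G-S$ into two subgraphs. Let $\Gin$ consist of $Z$ and everything drawn inside it, and let $\Gout$ consist of $Z$ and all remaining vertices and edges. By (a), they meet exactly in $Z$. Since $v$ is not in $\Gout$, this graph is embedded in $\Sigma$. By (b), $Z$ has no chord in $\Gout$.

Let $Q$ be the component of $\Gout-V(Z)$ that contains $Z_{i-1}$. Any other component with a neighbor on $Z$ avoids $Z_{i-1}$, so by (a) it lies strictly inside $Z_{i-1}$ and is contained in $P_i$. By (b), it has only one neighbor on $Z$. It is thus a planar piece attached at a single vertex, and by (F4) it does not affect $\eg(G-S)$. Delete all such components. Now every edge of $\Gout$ that leaves $Z$ goes to $Q$.

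The cycles $Z_j$ with $j\in J$ all lie in $\Gin$. Hence $Q$, together with the interiors of its edges to $Z$, is a connected subset of $\Sigma$ that avoids all of them. It therefore has a single color in the coloring from (F2). So $Z$ is two-sided in $\Sigma$, and the edges of $\Gout$ reach it from one side only.

Keep only $\Gout$ in $\Sigma$, cut along $Z$, and cap both holes. By (F1), we obtain an embedding of $\Gout$ in a surface of Euler genus at most $g$ in which $Z$ bounds an empty disc. Copy the plane drawing of $\Gin$ into this disc. This shows that $\eg(G-S)\le g$.
\end{proof}

\section{Conclusions}

We have reproved the theorem of Kociumaka and Pilipczuk and lowered its exponent from $k^2\log k$ to $k^{3/2}\log k$. Their question whether $2^{C_gk\log k}n$ is achievable is not settled here. For fixed $g$, our grid holds $\Theta(k)$ tiles of side $\Theta(k)$, which accounts for the treewidth bound $\Oh(k^{3/2})$. The dependence on the treewidth in Theorem~\ref{thm:tw} is optimal under the Exponential Time Hypothesis, already for $g=0$~\cite{Pil}. Further progress along this route must therefore come from the treewidth reduction.

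\end{document}
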